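# Riemann conditions for Anderson t-motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a lattice of rank $r$ in $\mathbb C_\infty^n$. We give explicit conditions for $L$ to be the lattice of a pure t-motive. The main results are:

1. $L$ is such a lattice iff every entire function $f$ which is bounded on $L$ and satisfies $\log|f|_R=o(R^{r/n})$ is constant. Equivalently, the periods satisfy one of a sequence of explicit inequalities between Moore determinants (Theorem 2.1).

2. For any $L$, the least order of a non-constant entire function bounded on $L$ is the inverse of the largest slope of the $\sigma$-bundle of $L$ (Theorem 2.2).

3. If a Siegel matrix of $L$ is algebraic over $\mathbb F_q((1/\theta))$, the condition is one of linear algebra (Theorem 7.1). The Siegel matrices of pure t-motives form an open dense set (Corollary 7.2).

4. All uniformizable t-motives with lattice $L$, pure or not, are classified (Theorem 8.1).

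## 0. Introduction

A complex torus is algebraic exactly when its periods satisfy Riemann's relations. This paper gives such a criterion for the t-motives of Anderson ([A], [G]).

For $n=1$ no condition is needed, by a theorem of Drinfeld. Grishkov and Logachev settled the case $n=r-1$ by duality ([GL07], Corollary 8.4). They asked whether, for all $r,n$, the lattice map on pure t-motives has open image, and what its fibres are ([GL07], Question 8.2; [EGL], Conjecture 1.8). Pink [P] found a necessary linear condition on the lattice.

The strongest earlier result is in Hartl–Juschka [HJ] and rests on work of Hartl and Pink [HP]. The lattice map is injective on pure t-motives, and $L$ lies in its image iff a certain bundle with Frobenius structure, the $\sigma$-bundle of $L$, has only one slope. These slopes come from an abstract classification theorem, so this is not yet a condition that one can check on the periods.

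We compute the largest slope in elementary terms. It governs the growth of entire functions bounded on $L$, as in Pólya's theorem on functions bounded at the Gaussian integers. It is also the best exponent in a Bernstein inequality, and the growth rate of a ratio of determinants in the periods.

The paper is organized as follows. Section 1 contains definitions and the results that we quote. Section 2 states the main theorem. Section 3 recalls the $\sigma$-bundle and reproves the criterion of [HJ] in a form which covers all t-motives. The main theorem is proved in Sections 4–6. Section 7 treats algebraic Siegel matrices. Its theorem is a case of the principle "weakly admissible implies admissible" of Hartl [H] and Genestier–Lafforgue [GeL], and openness of admissible loci also goes back to [H]. We deduce both directly from Sections 4–6. Section 8 describes the fibres of the lattice map on all uniformizable t-motives; examples of non-trivial fibres were found in [GL24]. Until Section 9 the coefficient ring is $\mathbb F_q[T]$ and the nilpotent operator $N$ is $0$.

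**Notations.** $\mathbb R_\infty=\mathbb F_q((1/\theta))$, and $C=\mathbb C_\infty$ is the completion of its algebraic closure. We take $|\theta|=q$, $\log=\log_q$, and $\theta_i=\theta^{q^i}$ for $i\in\mathbb Z$.

$\mathbf A=\mathbb F_q[T]$, $\mathbf K=\mathbb F_q((1/T))$, and $C\{T\}$ is the Tate algebra. $U$ is the domain $|T|>1$. $\mathcal R$ is the ring of Laurent series $\sum_{j\in\mathbb Z}g_jT^j$ converging for all large $|T|$, and $\mathcal R^\dagger=\mathcal R\cap C((1/T))$ is the field of germs meromorphic at $\infty$. The twist $g^{(k)}$ raises all coefficients to the power $q^k$.

$V=C^n$ carries the maximum norm, and $|f|_R=\sup_{|x|\le R}|f(x)|$. "Additive" means $\mathbb F_q$-linear. An additive entire function on $V$ has the form $\sum_{i\ge0}\varphi_i(x)^{q^i}$ with $\varphi_i\in V^*$.

## 1. Definitions

**1.1.** A *t-motive* of rank $r$ and dimension $n$ is a left $C[T,\tau]$-module $M$, free of rank $r$ over $C[T]$ and of rank $n$ over $C[\tau]$, with $(T-\theta)M\subset\tau M$. For a $C[T]$-basis $m_*=(m_1,\dots,m_r)^t$ we write $\tau m_*=Qm_*$.

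**1.2.** A *lattice* is an $\mathbb F_q[\theta]$-module $L\subset V$ with a basis $l_1,\dots,l_r$ which spans $V$ over $C$ and is independent over $\mathbb R_\infty$. We put $L_\infty=\mathbb R_\infty L$ and let $T$ act on it as $\theta$. If $l_1,\dots,l_r$ are the rows of $\binom{I_n}{Z}$, then $Z$ is a *Siegel matrix* of $L$.

**1.3.** In a module with a semilinear operator $\tau$, a *block of slope $d/h$* (in lowest terms, $h>0$) is a tuple $e,\tau e,\dots,\tau^{h-1}e$ with $\tau^he=T^de$. A *standard basis* is a basis which is a union of blocks. Each of its vectors has a slope.

We use three published results.

**1.4. Uniformization** ([A], §§2–3; [G], §5.9). An element $m\in M$ is an additive function on the t-module of $M$, and $\operatorname{Lie}(M)=(M/\tau M)^*$. Write $m\circ\exp=\sum_{i\ge0}\varphi_{m,i}^{q^i}$, so that $\varphi_{m,0}$ is the class of $m$ in $M/\tau M$. For $x\in\operatorname{Lie}(M)$ put
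$$G_m(x)=\sum_{j\ge0}m(\exp(\theta^{-j-1}x))\,T^j=\sum_{i\ge0}\frac{\varphi_{m,i}(x)^{q^i}}{\theta_i-T}.\tag{1.4.1}$$
Then
$$G_{\tau m}(x)=G_m(x)^{(1)},\qquad G_{Tm}(x)=TG_m(x)+m(\exp x).\tag{1.4.2}$$
$M$ is uniformizable iff $\Psi^{(1)}=Q\Psi$ has a solution in $GL_r(C\{T\})$. In this case $L(M)=\operatorname{Ker}\exp$ is a lattice of rank $r$, and $l\mapsto(m\mapsto G_m(l))$ identifies it with $\operatorname{Hom}_{C[T,\tau]}(M,C\{T\})$. One can take $\Psi=(G_{m_a}(l_b))$.

**1.5. Slopes** ([Tae], §5.1 and Theorem 5.3.1; [G], Lemma 5.4.10). A finite-dimensional $C((1/T))$-space with bijective semilinear $\tau$ has a standard basis. Its slopes are well defined, and there are no non-zero maps between blocks of different slopes.

Let $M$ be a $C[T,\tau]$-module, free of finite rank over $C[T]$, with $(T-\theta)M\subset\tau M$. Its slopes are those of $M\otimes C((1/T))$, and their sum is $\deg\det Q=\dim M/\tau M$. It is a t-motive iff all its slopes are positive. It is *pure* iff they are equal.

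**1.6. $\sigma$-bundles** ([HP], Theorem 11.1). A rigid analytic vector bundle on $U$ with a semilinear automorphism $\tau$ has a standard basis of global sections.

**Lemma 1.7.** *(a) Let $g=\sum g_jT^j\in\mathcal R$ satisfy $g^{(h)}=T^dg$, where $h>0$. If $d>0$ then $g=0$. If $d=0$ then $g\in\mathbb F_{q^h}((1/T))$. If $d<0$ then all $|g_j|<1$, and $\log|g_j|\le-cq^{jh/|d|}$ for $j\ge0$, with some $c>0$.*

*(b) Let $v$ lie in an $\mathcal R$-module with a standard basis, and let $\tau^hv=T^dv$. Then the coordinates of $v$ along vectors of slope $<d/h$ are $0$, and those along vectors of slope $d/h$ lie in $\mathcal R^\dagger$.*

**Proof.** Part (a) follows from $g_j^{q^h}=g_{j-d}$, since $g_j\to0$ as $j\to+\infty$. For (b), let $h'$ be a common multiple of $h$ and of the denominators of the slopes. A coordinate $g$ along a vector of slope $\lambda$ satisfies $g^{(h')}=T^{h'(d/h-\lambda)}g$. $\square$

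**1.8.** Let $\Xi=a_0\prod_{i\ge0}(1-T/\theta_i)$ with $a_0^{q-1}=-1/\theta$, so that $\Xi=(T-\theta)\Xi^{(1)}$. Put $\pi_0=1$ and choose successively $\pi_k$ with $\pi_k^q=\pi_k-\theta\pi_{k-1}$. Then $|\pi_1|=q^{1/q}$, and $|\pi_k|\le q$ by induction. Hence $\Pi=\sum_{k\ge0}\pi_kT^{-k}$ converges on $U$, and $|\Pi(T)|=1$ for $|T|\ge q$. We have
$$\Pi^{(1)}=(1-\theta/T)\Pi,\qquad(\Pi\Xi)^{(1)}=T^{-1}\Pi\Xi .$$
So the divisor of $\Pi\Xi$ is invariant under twisting, and therefore it equals $\sum_{i\in\mathbb Z}(\theta_i)$. In particular $\Pi(\theta_i)=0$ for $i<0$.

## 2. Main theorem

Let $L$ be a lattice. Multiplying it by a constant, we assume $|l_b|\le1$ for all $b$. Let
$$\Lambda=\sum_b\mathbb F_q[[1/\theta]]\,l_b,\qquad\|P\|_\Lambda=\max_{x\in\Lambda}|P(x)|.$$
For $k\ge1$ let $X_k$ be the $rk\times nk$ Moore matrix with rows
$$(x,x^{(1)},\dots,x^{(k-1)}),\qquad x=\theta^{-i}l_b,\quad0\le i<k,\quad1\le b\le r.$$
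Let $\Delta_k$ be the largest absolute value of its minors of size $nk$. Let $\Delta_k'$ be the largest absolute value of those minors of size $nk-1$ which omit one of the first $n$ columns.

**Theorem 2.1.** *The following conditions are equivalent.*

*(a) $L$ is the lattice of a pure uniformizable t-motive.*

*(b) Every entire function $f$ on $V$ which is bounded on $L$ and satisfies $\log|f|_R=o(R^{r/n})$ is constant.*

*(c) There is $c$ such that $\|dP(0)\|\le c\,(\deg P)^{n/r}\|P\|_\Lambda$ for all non-zero polynomials $P$ on $V$.*

*(d) For at least one $k\ge1$,*
$$\Delta'_k\le q^{\,k(n/r+1/r^2)-3}\,\Delta_k .$$

This follows from a theorem on arbitrary lattices. Let $\mu=\mu(L)$ be the largest slope of the $\sigma$-bundle of $L$, defined in Section 3. It is a rational number $\ge n/r$ with denominator $\le r$.

**Theorem 2.2.** *For every lattice $L$:*

*(i) There is a non-zero additive entire function $f$, bounded on $L_\infty$, with $\log|f|_R=O(R^{1/\mu})$.*

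*(ii) Every entire function $f$ which is bounded on $L$ and satisfies $\log|f|_R=o(R^{1/\mu})$ is constant.*

*(iii) There is $c>0$ such that $|P(x)|\le\|P\|_\Lambda$ whenever $D\ge1$, $\deg P\le D$ and $|x|\le cD^{-\mu}$.*

*(iv) There is $c'$ such that $q^{k\mu-3}<\Delta'_k/\Delta_k\le c'q^{k\mu}$ for all $k\ge1$.*

The constant in the lower bound of (iv) does not depend on $L$. This is why a single $k$ suffices in (d).

## 3. Relations between lattices and t-motives

Consider $\mathbf A$-linear maps $s$ from $L$ to meromorphic functions of $T$. We call $s$ *admissible at $\theta_i$* if its values have at most simple poles there and, for some $\varphi_i\in V^*$,
$$\operatorname{Res}_{\theta_i}s(l)=-\varphi_i(l)^{q^i}\qquad(l\in L).$$
Let $\mathcal M$ be the sheaf on the affine line of those $s$ which are admissible at the $\theta_i$ with $i\ge0$ and holomorphic elsewhere. Let $\mathcal F$ be the sheaf on $U$ defined in the same way with all $i\in\mathbb Z$.

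Both are vector bundles of rank $r$. Sections $s_1,\dots,s_r$ form a basis iff $\det(s_a(l_b))$ has a pole of order exactly $n$ at each allowed $\theta_i$ and has no zeros. Over $U$ a section extends $\mathbf K$-linearly to $L_\infty$, and the residue formula remains valid there.

The operator $\tau s=s^{(1)}$ acts on both sheaves, bijectively on $\mathcal F$. We call $\mathcal F$ the *$\sigma$-bundle of $L$* (cf. [HJ], §7). We fix a standard basis of $\mathcal F$ and call its slopes the *slopes of $L$*. The two sheaves have the same $\mathcal R$-module $\mathcal F_\infty$ of germs at $\infty$.

**Lemma 3.1.** *The slopes of $L$ are positive.*

**Proof.** The $\tau$-invariant sections $\operatorname{Hom}_{\mathbf A}(L,\mathbf A)$ span $\mathcal F$ generically. By Lemma 1.7 there is no negative slope.

Suppose a basis vector $e$ has slope $0$. The coordinates of these sections along $e$ lie in $\mathbf K$. So the coordinate along $e$ is $s\mapsto s(x)$ for some non-zero $x\in L_\infty$. It is holomorphic for every section near $\theta$. Hence $\varphi(x)=0$ for all $\varphi\in V^*$, a contradiction. $\square$

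A *meromorphic structure* is a $\tau$-stable $\mathcal R^\dagger$-space $\mathcal D\subset\mathcal F_\infty$ spanned by a basis of $\mathcal F_\infty$. Its slopes are those of $\mathcal D\otimes C((1/T))$.

**Proposition 3.2.** *Uniformizable t-motives $M$ together with an identification $(L(M),\operatorname{Lie}(M))=(L,V)$ correspond bijectively to meromorphic structures with positive slopes. The correspondence preserves slopes.*

**Proof.** Let $M$ be given. By (1.4.1) and (1.4.2), $m\mapsto G_m$ is a $C[T,\tau]$-linear map to the sections of $\mathcal M$. The function $\Xi^n\det\Psi$ is a unit on $|T|\le1$, and its divisor is invariant under twisting. A point $y$ of this divisor would give infinitely many points $y^{q^{-k}}$ of it in a bounded disc. So the divisor is zero, and the $G_{m_a}$ form a basis of $\mathcal M$. They span a meromorphic structure $\mathcal D$. An entire function meromorphic at $\infty$ is a polynomial, hence
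$$M=\{s\in\Gamma(\mathcal M):\text{ the germ of }s\text{ lies in }\mathcal D\}.\tag{3.2.1}$$

Conversely, let $\mathcal D$ be given and define $M$ by (3.2.1). A basis of $\mathcal D$ extends $\mathcal M$ to a vector bundle on $\mathbb P^1$. By rigid GAGA, $M$ has a $C[T]$-basis $m_*$ which is a basis of both $\mathcal M$ and $\mathcal D$.

The sections $\tau m_*$ generate the subsheaf of sections holomorphic at $\theta$. So $s\mapsto\varphi_0$ gives $M/\tau M=V^*$, and $T-\theta$ kills this space. By 1.5, $M$ is a t-motive. The matrix $\Psi=(m_a(l_b))$ lies in $GL_r(C\{T\})$ and satisfies $\Psi^{(1)}=Q\Psi$. Hence $M$ is uniformizable, and $\operatorname{Hom}_{C[T,\tau]}(M,C\{T\})=\Psi\mathbf A^r=L$. Under this identification $G_m(l)=m(l)$. Taking residues at $\theta$ shows that $L(M)\subset\operatorname{Lie}(M)$ is $L\subset V$. The two constructions are mutually inverse. $\square$

**Lemma 3.3.** *Let $\mathcal D$ be a finite-dimensional $\mathcal R^\dagger$-space with bijective semilinear $\tau$, and let $d/h$ be its least slope. Then every solution $v\in\mathcal D\otimes C((1/T))$ of $\tau^hv=T^dv$ lies in $\mathcal D$.*

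**Proof.** Put $\Phi=T^{-d}\tau^h$. In each formal block of slope $\lambda$, give $T^a\tau^be$ the degree $a+b\lambda$. The monomials of degree $\le0$ span a $C[[1/T]]$-lattice stable under $\Phi^{-1}$. By density it has a basis in $\mathcal D$.

After multiplying $v$ by a power of $T$, its coordinate row $u=\sum_{i\ge0}u_iT^{-i}$ in this basis satisfies $u^{(h)}=uB$. Here $B=\sum_{j\ge0}B_jT^{-j}$ converges, say $|B_j|\le c^{j+1}$ with $c\ge1$. From $|u_i|^{q^h}\le\max_j|u_{i-j}||B_j|$ we get $|u_i|\le c^{i+1}$ by induction. $\square$

**Corollary 3.4.** *(a) Some uniformizable t-motive with lattice $L$ has the same slopes as $L$. In particular these slopes have sum $n$, and $\mu\ge n/r$.*

*(b)* ([HJ]) *$L$ is the lattice of a pure t-motive iff $\mu=n/r$. This t-motive is unique, and all endomorphisms of $(L,V)$ act on it.*

**Proof.** For (a), take the $\mathcal R^\dagger$-span $\mathcal D_0$ of the standard basis of $\mathcal F$. If $\mu=n/r$, then $\mathcal D_0$ is pure. By Lemma 1.7(b) it is then stable under every endomorphism of $\mathcal F_\infty$ commuting with $\tau$.

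Conversely, let $\mathcal D$ be pure of slope $n/r$. By Lemma 3.3 it has a standard basis, which is also a basis of $\mathcal F_\infty$. By Lemma 1.7(b), no slope of $L$ is less than $n/r$. So all of them equal $n/r$, and the same lemma gives $\mathcal D=\mathcal D_0$. $\square$

## 4. Step 1: functions bounded on the lattice

**Proposition 4.1.** *Let $s\ne0$ be a section of $\mathcal F$ on $U$ with $s^{(h)}=T^ds$, where $\lambda=d/h>0$. Let $\varphi_i$ be its residue forms. Then*
$$f_s(x)=\sum_{i\ge0}\Pi(\theta_i)\,\varphi_i(x)^{q^i}$$
*is a non-zero entire function with $\log|f_s|_R=O(R^{1/\lambda})$, and $|f_s|\le q$ on $L_\infty$. For $x\in L_\infty$ and $|\theta_{-1}|<|T|<|\theta|$,*
$$\Pi\,s(x)=\sum_{j\in\mathbb Z}f_s(\theta^{-j-1}x)\,T^j.\tag{4.1.1}$$

**Proof.** Taking residues in $s^{(h)}=T^ds$ gives $\varphi_{i+h}=\theta^{-d}\varphi_i$. By Lemma 1.7(a), $s$ is not holomorphic, so $f_s\ne0$. The sequence $q^{i\lambda}\|\varphi_i\|$ is periodic; let $\kappa$ be its maximum. Then
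$$\log|f_s|_R\le\max_{i\ge0}q^i(\log(\kappa R)-i\lambda)=O(R^{1/\lambda}).$$

Let $x\in L_\infty$ and $i\in\mathbb Z$. Put $g_i(x)=\sum_{j\ge i}\varphi_j(x)^{q^j}$. Let $c_i(x)$ be the coefficient of $T^{-1}$ in the expansion of $s(x)$ on the annulus $|\theta_{i-1}|<|T|<|\theta_i|$. Then $c_i(\theta^kx)$ is the coefficient of $T^{-k-1}$ in the same expansion. So for some $\rho>1$,
$$|c_i(\theta^kx)|\le\text{const}\cdot\rho^k\qquad(k\in\mathbb Z).\tag{4.1.2}$$
The equation for $s$ gives
$$c_i(x)^{q^h}=c_{i+h}(\theta^dx),\qquad g_i(x)^{q^h}=g_{i+h}(\theta^dx).$$
By the residue theorem, $\varepsilon(x)=c_i(x)-g_i(x)$ does not depend on $i$. Hence $|\varepsilon(x)|^{q^{-kh}}=|\varepsilon(\theta^{-kd}x)|$, which tends to $0$ as $k\to\infty$. Therefore $\varepsilon=0$, that is, $c_i=g_i$.

Now $g_{i-kh}(x)=g_i(\theta^{kd}x)^{q^{-kh}}$, so (4.1.2) gives $\limsup_{k\to\infty}|g_{i-kh}(x)|\le1$. By the ultrametric inequality,
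$$|g_i(x)|\le\max\Big(1,\ \sup_{j<i}(\kappa q^{-j\lambda}|x|)^{q^j}\Big).\tag{4.1.3}$$
Since $\Pi(\theta_j)=0$ for $j<0$, we have
$$f_s(x)=\sum_{k\ge0}\pi_k\,g_i(\theta^{-k}x)\qquad\text{for every }i\le0.$$
For $i=0$ this gives (4.1.1). The bound (4.1.3) does not increase when $x$ is replaced by $\theta^{-k}x$, and it tends to $1$ as $i\to-\infty$. Hence $|f_s(x)|\le\sup_k|\pi_k|\le q$. $\square$

Taking for $s$ a standard basis vector of slope $\mu$, we get Theorem 2.2(i).

Let $\mathcal A_k$ be the space of additive polynomials of degree $<q^k$. It has dimension $nk$. The set $\Lambda$ is Zariski dense, so $\|\cdot\|_\Lambda$ is a norm.

**Lemma 4.2.** *The unit ball of $(\mathcal A_k,\|\cdot\|_\Lambda)$ is a free module of rank $nk$ over the valuation ring of $C$, and*
$$\Delta'_k/\Delta_k=\max_{0\ne P\in\mathcal A_k}\|dP(0)\|/\|P\|_\Lambda .$$

**Proof.** For $P\in\mathcal A_k$, the sequence $P(\theta^{-i}l_b)$, $i\ge0$, satisfies the linear recurrence with the integral characteristic polynomial $\prod_{0\le j<k}(Y-\theta_j^{-1})$. So $\|P\|_\Lambda=|X_ku|$, where $u$ is the column of coefficients of $P$.

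Let $X$ consist of $nk$ rows of $X_k$ with $|\det X|=\Delta_k$. By Cramer's rule the other rows are integral combinations of these. Hence $\|P\|_\Lambda=|Xu|$, and $\Delta'_k$ can be computed from $X$ alone. The first assertion follows. The maximum in the second is the largest absolute value of an entry in the first $n$ rows of $X^{-1}$, which is $\Delta_k'/\Delta_k$. $\square$

**Corollary 4.3.** $\Delta'_k/\Delta_k>q^{k\mu-3}$.

**Proof.** Take $s$ of slope $\mu$. Replacing $s$ by $T^as^{(b)}$ replaces $\varphi_i$ by $\theta^a\varphi_{i-b}$. So we can assume that $q^{i\mu}\|\varphi_i\|$ is largest at $i=0$ and that $q^{-1}<\|\varphi_0\|\le1$.

Let $P$ be the part of degree $<q^k$ of $f_s(\theta^{\lfloor k\mu\rfloor}x)$. The omitted terms have absolute value $\le1$ on $\Lambda$, because $\|\varphi_i\|\le q^{-i\mu}$. Hence $\|P\|_\Lambda\le q$. On the other hand $\|dP(0)\|=q^{\lfloor k\mu\rfloor}\|\varphi_0\|>q^{k\mu-2}$. $\square$

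## 5. Step 2: an interpolation formula

**Proposition 5.1.** *There are $\epsilon,c>0$ and $j_1$ with the following property. For every $x\in V$ with $|x|\le\epsilon$ there are $w_{jb}\in C$ such that*
$$P(x)=\sum_{j\ge0}\sum_{b=1}^rw_{jb}\,P(\theta^jl_b)$$
*for all additive polynomials $P$. All $|w_{jb}|\le1$, and $\log|w_{jb}|\le-cq^{j/\mu}$ for $j\ge j_1$.*

**Proof.** Take $M$ from Corollary 3.4(a), and write $\Upsilon=\Psi^{-1}=\sum_j\Upsilon_jT^j$. Then
$$\Upsilon=\Upsilon^{(k)}Q^{[k]},\qquad Q^{[k]}=Q^{(k-1)}\cdots Q^{(1)}Q .$$
Here $Q^{[k]}$ is the matrix of $\tau^k$. Passing to a standard basis over $C((1/T))$ shows that $\deg Q^{[k]}\le k\mu+c_1$, because twisting preserves the degrees of the entries of the base change matrix and of its inverse.

Let $\gamma\ge1$ bound the coefficients of $Q$. Then $\gamma^{q^k}$ bounds those of $Q^{[k]}$. Choose $j_0$ with $|\Upsilon_j|\le1/(q\gamma)$ for $j\ge j_0$. We get $|\Upsilon_j|\le q^{-q^k}$ for $j\ge j_0+c_1+k\mu$. So for some $c_2>0$ and all large $j$,
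$$\log|\Upsilon_j|\le-c_2q^{j/\mu}.\tag{5.1.1}$$

Let $G$ be the column $(G_{m_a}(x))_a$. Put $w=\Upsilon G$, with entries $w_b=\sum_jw_{jb}T^j$. By (1.4.2), $G^{(1)}=QG+p$, where $p$ is a polynomial column of degree $<\deg Q$. Hence
$$w^{(1)}-w=\Upsilon^{(1)}p.$$
Both $G$ and $p$ tend to $0$ with $x$. So for small $\epsilon$ all coefficients of $w$ and $p$ have absolute value $<1$. Then $|w_{jb}|=|w_{jb}^q-w_{jb}|$, and (5.1.1) gives the required estimate.

In particular $w$ is entire. Taking residues at $\theta_i$, $i\ge0$, in $G=\Psi w$, we get
$$\varphi(x)^{q^i}=\sum_bw_b(\theta_i)\varphi(l_b)^{q^i}=\sum_{j,b}w_{jb}\,\varphi(\theta^jl_b)^{q^i}$$
for $\varphi=\varphi_{m_a,i}$. These $r$ forms span $V^*$, since the $G_{m_a}$ generate $\mathcal M$. So the identity holds for all $\varphi$. $\square$

**Lemma 5.2.** *Theorem 2.2(iii) holds for additive polynomials.*

**Proof.** Let $P$ be additive of degree $\le D$, with $|P|\le1$ on $\theta^a\Lambda$, where $a\ge j_1$. The sequence $P(\theta^jl_b)$ satisfies the recurrence with characteristic polynomial $\prod_{1\le q^i\le D}(Y-\theta_i)$. Its coefficients have absolute value $\le q^{2D}$. Hence
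$$\log|P(\theta^{a+t}l_b)|\le2Dt\qquad(t\ge0).$$
There is a constant $c_3$ such that $q^{a/\mu}\ge c_3D$ implies $cq^{(a+t)/\mu}\ge2Dt$ for all $t\ge0$. In that case Proposition 5.1 gives $|P(x)|\le1$ for $|x|\le\epsilon$. The least such $a$ satisfies $q^a=O(D^\mu)$. Rescaling by $\theta^{-a}$ proves the lemma. $\square$

The next lemma is a version in several variables of the digit principle of Carlitz and Conrad [C].

**Lemma 5.3.** *A polynomial $P$ of degree $\le D$ with $\|P\|_\Lambda\le1$ is a linear combination, with coefficients of absolute value $\le1$, of products of additive polynomials of degree $\le D$ and norm $\le1$.*

**Proof.** The unit ball of $\mathcal A_j$ is a direct summand of that of $\mathcal A_{j+1}$. Indeed, the quotient is finitely generated and torsion free over a valuation ring. Let $e_{j1},\dots,e_{jn}$ be a basis of a complement. Their leading forms are $y_{ja}^{q^j}$, where $y_{j1},\dots,y_{jn}$ is a basis of $V^*$. Consider the finite products
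$$e^\nu=\prod_{j,a}e_{ja}^{\nu_{ja}},\qquad0\le\nu_{ja}<q .$$
For fixed $j$, the monomials $\prod_ay_{ja}^{q^j\nu_{ja}}$ form a basis of $C[x_1^{q^j},\dots,x_n^{q^j}]$ over $C[x_1^{q^{j+1}},\dots,x_n^{q^{j+1}}]$. So the leading forms of the $e^\nu$ form a basis of all polynomials. Hence the $e^\nu$ of degree $\le D$ form a basis of the polynomials of degree $\le D$.

It remains to show that their reductions $\Lambda\to\overline{\mathbb F}_q$ are linearly independent. The finitely many reductions $\bar e_{ja}$ which occur are linear forms on a finite quotient of $\Lambda$. By construction they are independent over $\overline{\mathbb F}_q$. The ring of functions on this quotient is $\overline{\mathbb F}_q[z_1,\dots,z_m]/(z_i^q-z_i)$. Filter it by degree. The graded ring is the quotient of the polynomial ring by the $q$-th powers of all linear forms. In that ring, monomials with exponents $<q$ in any independent linear forms are independent. $\square$

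Lemmas 5.2 and 5.3 prove Theorem 2.2(iii). By Cauchy's inequality, (iii) gives
$$\|dP(0)\|\le c^{-1}(\deg P)^\mu\|P\|_\Lambda.\tag{5.4}$$
Together with Lemma 4.2 and Corollary 4.3, this proves (iv).

## 6. End of the proof of the main theorem

**Proof of Theorem 2.2(ii).** We can assume $|f|\le1$ on $L$. Let $R=q^a$ and $D=\max(1,\lceil\log|f|_{qR}\rceil)$, and let $P$ be the Taylor polynomial of $f$ of degree $D$. Then $|f-P|_R\le1$. By hypothesis $\delta=cRD^{-\mu}$ tends to infinity with $a$.

Let $\beta$ be the maximum of $|P|$ on the group $\theta^a\Lambda$. By (iii), rescaled and translated, $|P|\le\beta$ on the ball of radius $\delta$ about any point of this group. Every point of the group is $l+y$ with $l\in L\cap\theta^a\Lambda$ and $|y|\le1$. For $\delta>1$ we have
$$|P(l)|\le1,\qquad|P(l+y)-P(l)|\le\beta/\delta .$$
Hence $\beta\le\max(1,\beta/\delta)$, so $\beta\le1$. Therefore $|f|\le1$ on the ball of radius $\min(\delta,R)$. Letting $a\to\infty$, we see that $f$ is bounded, and so it is constant. $\square$

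**Proof of Theorem 2.1.** Each condition is equivalent to $\mu=n/r$. For (a) this is Corollary 3.4(b). For (b) it follows from (i) and (ii). For (c) it follows from (5.4), Lemma 4.2 and Corollary 4.3.

If $\mu=n/r$, then (d) holds for all large $k$ by the upper bound in (iv). If $\mu>n/r$, then $\mu\ge n/r+1/r^2$, and (d) fails for every $k$ by the lower bound. $\square$

## 7. Algebraic Siegel matrices

**Theorem 7.1.** *For every lattice $L$,*
$$\mu(L)\ \ge\ \max_{W\subsetneq V}\ \frac{n-\dim_CW}{r-\dim_{\mathbb R_\infty}(L_\infty\cap W)},$$
*where $W$ runs over $C$-subspaces. Equality holds if a Siegel matrix of $L$ is algebraic over $\mathbb R_\infty$. Hence such an $L$ is the lattice of a pure t-motive iff*
$$n\dim_{\mathbb R_\infty}(L_\infty\cap W)\le r\dim_CW\quad\text{for all }W\subset V.\tag{7.1.1}$$

Condition (7.1.1) is the semistability condition of Pink [P].

**Proof.** A basis of $L_\infty/(L_\infty\cap W)$ generates a lattice $L'$ in $V/W$. By Corollary 3.4(a), $\mu(L')$ is at least the displayed ratio. Pull back to $V$ the function given by Theorem 2.2(i) for $L'$. It is bounded on $L$, so $\mu(L)\ge\mu(L')$ by (ii).

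Now let $L\subset F^n$, where $F$ is a finite extension of $\mathbb R_\infty$. Let $s_1,\dots,s_r$ be the standard basis of $\mathcal F$, ordered so that exactly the first $t$ vectors have slope $\mu=d/h$. Let $\mathcal P$ be the space of additive entire functions which are bounded on $L_\infty$ and satisfy $\log|f|_R=O(R^{1/\mu})$. For $f\in\mathcal P$ and $x\in L_\infty$ put
$$S_f(x)=\sum_{j\in\mathbb Z}f(\theta^{-j-1}x)T^j .$$
This series converges for $1<|T|<q$ and is $\mathbf K$-linear in $x$.

*Step 1. The rows $(S_f(l_b))_b$, $f\in\mathcal P$, have rank $\le t$.*

Let $w=(\sum_jw_{jb}T^j)_b$ be a column of the holomorphic matrix $(s_a(l_b))^{-1}$ which corresponds to a slope $\lambda=d'/h'<\mu$. Then $w^{(h')}=T^{-d'}w$. By Lemma 1.7(a), $|w_{jb}|<1$, and $\log|w_{jb}|\le-cq^{j/\lambda}$ for $j\ge0$.

For every local section $s$ of $\mathcal F$, the function $\sum_bs(l_b)w_b$ is holomorphic. Taking residues, we get
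$$\sum_{j,b}w_{jb}\,f(\theta^jl_b)=0$$
for all $f=\varphi^{q^i}$. Since $1/\lambda>1/\mu$, we can sum over $i$ and obtain this identity for all $f\in\mathcal P$. Applied to the functions $f(\theta^kx)$, $k\in\mathbb Z$, it gives $\sum_bS_f(l_b)w_b=0$. There are $r-t$ independent such columns.

*Step 2. All $f\in\mathcal P$ vanish on a subspace $L_1\subset L_\infty$ of dimension $\ge r-t$.*

Let $\mathcal E$ be the ring of series $\sum_{j\in\mathbb Z}b_jT^j$ with bounded $b_j\in F$ tending to $0$ as $j\to+\infty$. Since $F$ is complete and discretely valued, $\mathcal E$ is a field. Its twist-invariant elements form $\mathbf K$.

Consider the rows of those $f\in\mathcal P$ which have coefficients in $F$. Their minors of size $t+1$ vanish by Step 1. So they span a subspace of $\mathcal E^r$ of dimension $\le t$. This subspace is stable under twisting, because $S_{f^q}=S_f^{(1)}$. Its reduced row echelon basis is unique, and hence has entries in $\mathbf K$. This gives $L_1$ for these $f$.

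For any $f\in\mathcal P$, apply a continuous $F$-linear map $\pi:C\to F$ to its coefficients. The result lies in $\mathcal P$ and equals $\pi\circ f$ on $F^n$. Such maps $\pi$ separate points, by the Hahn–Banach theorem over $F$. So $f$ vanishes on $L_1$.

*Step 3. The span $W=CL_1$ gives equality.*

By (4.1.1), the independent sections $s_1,\dots,s_t$ vanish on $L_1$. So $\dim L_\infty/L_1=t$, and their residue forms vanish on $W$. Let $g\ne0$ be the determinant of their values on a basis of $L_\infty/L_1$. It satisfies $g^{(h)}=T^{dt}g$, and its poles at the $\theta_i$ have order $\le n'=n-\dim W$.

Lemma 1.7(a), applied to $g\,(\Pi\Xi)^{n'}$, gives $\mu t\le n'$. In particular $W\ne V$. Since $r-\dim(L_\infty\cap W)\le t$, the ratio for $W$ is at least $\mu$. $\square$

**Corollary 7.2.** *For all $r>n\ge1$, the Siegel matrices of pure uniformizable t-motives form an open dense subset of the space of $(r-n)\times n$ matrices over $C$.*

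**Proof.** Being a lattice is an open condition, because the unit sphere of $\mathbb R_\infty^r$ is compact. The non-zero numbers $\Delta_k,\Delta'_k$ are locally constant functions of the periods. So condition (d) is open.

Near any matrix, choose the entries of $Z$ one at a time, each algebraic over $\mathbb R_\infty$ and outside the extension generated by the previous ones. This is possible because finite extensions of $\mathbb R_\infty$ are nowhere dense in $C$, while their union is dense. The square-free monomials in the entries are then independent over $\mathbb R_\infty$. Hence so are the maximal minors of $\binom{I_n}{Z}$.

By the Cauchy–Binet formula, any $n$ independent vectors of $\mathbb R_\infty^r$ give $C$-independent vectors of $V$. So $Z$ defines a lattice, and $\dim(L_\infty\cap W)\le\dim W$ for $W\ne V$. Theorem 7.1 applies. $\square$

Together with the uniqueness in Corollary 3.4(b), this answers Question 8.2 of [GL07].

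**Example 7.3.** Algebraicity cannot be omitted in Theorem 7.1 (compare the examples in [H]). Let $n=2$ and $r\ge5$. For $|x|<1$ put $g_x=\sum_{i\in\mathbb Z}x^{q^{2i}}T^i$. These functions form the $\mathbf K$-space $\mathcal N$ of solutions of $g^{(2)}=T^{-1}g$ on $U$.

The Newton polygon shows that the zeros of a non-zero $g\in\mathcal N$ are simple and form one orbit of $y\mapsto y^{q^2}$. They are different from the zeros of $g^{(1)}$. So $g\mapsto(g(\theta),g^{(1)}(\theta))$ embeds $\mathcal N$ in $C^2$.

Multiplication by an element of $\mathbf K^*$ multiplies $\log|x|$ by a power of $q^2$. Hence the $g_x$ with $x=\theta^{-qb-1}$, $1\le b\le r$, are independent. Let $L$ be generated by their images.

We claim that a line in $C^2$ meets $\mathcal N$ in dimension $\le2$. For independent $g_1,g_2,g_3\in\mathcal N$ put $\delta_{ab}=g_ag_b^{(1)}-g_bg_a^{(1)}$. If $\delta_{12}=0$, then $g_1/g_2$ is twist-invariant. Comparing zeros shows that it is holomorphic, so it lies in $\mathbf K$, which is impossible.

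Suppose now that the images of the three $g_a$ lie on a line. Then each $\delta_{ab}$ vanishes at $\theta$. Since $\delta_{ab}^{(1)}=-T^{-1}\delta_{ab}$, it vanishes at all $\theta_i$. So $\delta_{ab}/(\Pi\Xi)$ is a holomorphic solution of $u^{(1)}=-u$, and all ratios $\delta_{ab}/\delta_{12}$ lie in $\mathbf K$. The identity $\delta_{23}g_1+\delta_{31}g_2+\delta_{12}g_3=0$ now contradicts independence.

Thus $L$ is a lattice satisfying (7.1.1). On the other hand, $g\mapsto g/(\Pi\Xi)$ is a section $s$ of $\mathcal F$ with $s^{(2)}=Ts$. It is admissible because $g(\theta_i)=g^{(-i)}(\theta)^{q^i}$, and $g^{(-i)}$ is a power of $T$ times $g$ or $g^{(1)}$. By Lemma 1.7(b), $\mu\ge1/2>2/r$. So $L$ is not the lattice of a pure t-motive.

## 8. Non-pure t-motives

A *Stokes filtration* of $L$ is a chain of $\tau$-stable $\mathcal R$-submodules
$$0=F_0\subset F_1\subset\dots\subset F_m=\mathcal F_\infty$$
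such that each $F_i/F_{i-1}$ has a standard basis of a single slope $\lambda_i$, with $0<\lambda_1<\dots<\lambda_m$. This order is opposite to that of the Harder–Narasimhan filtration. The next theorem is modelled on the analytic classification of $q$-difference equations [RSZ]. Similar reversed filtrations occur in $p$-adic slope theory [K].

**Theorem 8.1.** *Uniformizable t-motives $M$ together with an identification $(L(M),\operatorname{Lie}(M))=(L,V)$ correspond bijectively to Stokes filtrations of $L$. The slopes of $M$ are the $\lambda_i$. Hence the fibre of the lattice map over $L$ is the set of Stokes filtrations modulo $\operatorname{Aut}(L,V)$.*

**Proof.** We use Proposition 3.2. Let $\mathcal D$ be a meromorphic structure with positive slopes. By Lemma 3.3, the formal summand of least slope has a standard basis in $\mathcal D$. Passing to the quotient and repeating, we get a canonical filtration of $\mathcal D$ whose quotients have standard bases of increasing slopes. Tensoring it with $\mathcal R$ gives a Stokes filtration.

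We show by induction on $m$ that each such filtration comes from exactly one $\mathcal D$. By Lemma 1.7(b), all standard bases of $F_i/F_{i-1}$ have the same $\mathcal R^\dagger$-span. This settles $m=1$.

Let $\mathcal D'$ be the structure already obtained on $F_{m-1}$. Put $\lambda_m=d/h$ and $\Phi=T^{-d}\tau^h$. For each block of $F_m/F_{m-1}$, with generator $\bar e$, we need a lift $e$ with $(\Phi-1)e\in\mathcal D'$. The required structures are exactly the spans of $\mathcal D'$ and the vectors $e,\tau e,\dots,\tau^{h-1}e$ for such lifts. So it suffices to show that $\Phi-1$ is bijective on $F_{m-1}/\mathcal D'$. Then the lifts exist and are unique modulo $\mathcal D'$.

We can check this on the graded pieces, and we can replace $\Phi$ by a power. Since $\lambda_i<\lambda_m$, we are reduced to the map
$$g\mapsto g-T^{-a}g^{(b)}\quad\text{on }\mathcal R/\mathcal R^\dagger,\qquad a,b>0 .$$
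Represent a class by an entire function $\sum_{j\ge0}g_jT^j$ with all $|g_j|<1$. The series $\sum_{j\ge0}\big(\sum_{k\ge0}g_{j+ka}^{q^{kb}}\big)T^j$ is entire and is a preimage of this class. If $g$ is in the kernel, then $g_j=g_{j+a}^{q^b}$ for large $j$. Since $g_j\to0$, this forces $g_j=0$ for large $j$. $\square$

## 9. Case of arbitrary coefficient ring and arbitrary $N$

Let $A$ be the ring of functions on a smooth projective curve over $\mathbb F_q$ which are regular outside a point $\infty$. Let $\iota:A\to C$ be an embedding inducing the valuation $\infty$. Let $A$ act linearly on $V$ so that all $a-\iota(a)$ are nilpotent. Let $L\subset V$ be a finitely generated $A$-submodule with a finite number $\nu(R)$ of points in each ball $|x|\le R$.

**Theorem 9.1.** *$L$ is the period lattice of a pure uniformizable abelian $A$-module with Lie algebra $V$ iff every entire function $f$ which is bounded on $L$ and satisfies $\log|f|_R=o(\nu(R)^{1/n})$ is constant.*

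Here we assume $L\ne0$.

**Proof.** Choose a non-constant $a\in A$. For large $m$ the element $T=a^{q^m}$ acts on $V$ as the scalar $\theta=\iota(T)$. We can normalize $|\theta|=q$, since this does not change the growth condition.

Either condition of the theorem forces $L$ to span $V$. For the first this is 1.4. For the second, a linear form vanishing on $L$ would violate it. Since $\nu(R)$ is finite, $L$ is then a lattice over $\mathbb F_q[\theta]$ of some rank $r$, and $\nu(R)\asymp R^r$.

By Theorem 2.1, the growth condition holds iff $L$ comes from a pure uniformizable t-motive over $\mathbb F_q[T]$. By Corollary 3.4(b), $A$ acts on this t-motive and induces the given action on $V$. Finally, being abelian, uniformizable or pure is unchanged by restriction from $A$ to $\mathbb F_q[T]$, because $A$ is finite over $\mathbb F_q[T]$ and $\infty$ is the only pole of $T$. $\square$
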